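\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\tikzset{over/.style={preaction={draw=white,line width=5pt}}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ind}{\operatorname{ind}_F}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\la}{{\leftarrow}}
\newcommand{\ra}{{\rightarrow}}

\begin{document}
\title{The largest Thompson index of a link with $n$ crossings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones showed that every link comes from an element of Thompson's group $F$. We find how large the element needs to be in the worst case. A link with $n$ crossings and $u$ distant unknots, other than an unlink, comes from a reduced pair of trees with at most $5\lfloor n/2\rfloor+u$ leaves, and this is best possible for every $n\geq 2$ and every $u$. For a non-split link $2n+1$ leaves suffice. The previous bound was $12n+u+3$.
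\end{abstract}
\maketitle

\section{Introduction}
In \cite{J1} Jones built unitary representations of Thompson's groups out of planar algebras. For the planar algebra of Conway tangles his construction gives coefficients which are links, and he proved that every unoriented link is obtained from some element of $F$. This is an analogue of Alexander's theorem for braids. It led him to define the $F$-index $\ind(L)$ of a link $L$, the least number of leaves in a pair of binary trees producing $L$. His algorithm comes with no estimate for this number, and he notes in \cite{J2} that it is far from economical even for the Hopf link.

Golan and Sapir \cite[Theorem 6.13]{GS} modified the algorithm and proved
$$\ind(L)\leq 12n+u+3$$
when $L$ has a diagram with $n$ crossings and contains $u$ distant unknots. As far as we know this has remained the best general upper bound. In the other direction, Aiello and Conti \cite{AC} showed that a non-trivial link needs at least five leaves, and Luo and Wan \cite{LW} bounded the index below by half the grid number. Recently Aiello \cite{A2} proved that the index exceeds the span of the Jones polynomial, and computed it for all prime knots with at most 11 crossings.

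In this paper we replace the bound of Golan and Sapir by the optimal one (theorem \ref{optimal}). If $L$ is not an unlink then
$$\ind(L)\leq 5\lfloor n/2\rfloor+u,$$
\emph{and for every $n\geq2$ and $u\geq 0$ there is a link for which equality holds.}

Two separate estimates lie behind this. The first (theorem \ref{upper}) says that a non-split link of crossing number $c(L)$, for instance a knot, satisfies
$$\ind(L)\leq 2c(L)+1 .$$
Like Jones we use only Reidemeister moves of types I and II. But we do not arrange the shaded regions along a line, as is done in \cite{J1} and \cite{GS}. We show instead that the diagram of a pair of trees can be recognized by a count made in each region separately. A Kauffman state \cite{K} of the given diagram then tells us how to make all the counts correct at a cost of two leaves per crossing.

The second estimate (theorem \ref{lower}) is a lower bound. Say that a component is \emph{odd} if its linking number with the rest of the link is odd. If $L$ has $\mu(L)$ components, $o(L)$ of them odd, then
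$$\ind(L)\geq \mu(L)+\tfrac32\, o(L).$$
The starting point is an observation of Raghavan and Sweeney \cite{RS}, that an odd component has to cross itself in the diagram of a pair of trees. The two estimates meet on distant unions of Hopf links.

For non-split alternating links our upper bound and Aiello's lower bound give the index to within a factor of two. The computations in \cite{A2} might suggest that $c(L)$ plus a constant is enough for a non-split link, but we will see that this is false. We do not determine the best coefficient of $c(L)$ when attention is restricted to non-split links or to knots.

\section{Some notions of link diagrams.}
\subsection{High and low edges.}
Links are unoriented and diagrams are drawn on the sphere. A connected diagram with at least one crossing is a four-valent graph whose regions are discs. The regions can be shaded like a chequerboard, so the two sides of an edge lie in different regions. Of the four ends of edges at a crossing, the two on the overpass will be called \emph{upper} and the other two \emph{lower}.

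\begin{definition}
An edge is \emph{high} if both its ends are upper, \emph{low} if both are lower, and \emph{mixed} otherwise.
\end{definition}

Fix a shading, and call a crossing positive if its overpass sweeps out the shaded corners when turned anticlockwise, negative otherwise.

\begin{proposition}\label{basic}
{\rm(i)} If mixed edges are ignored, high and low edges alternate around the boundary of each region.

{\rm(ii)} The crossings at the two ends of an edge have the same sign if and only if the edge is mixed.
\end{proposition}
\begin{proof}
(i) At each corner an upper end meets a lower end. So as we go round a region, the type of end at which we enter the next edge is unchanged by a mixed edge, changes from upper to lower after a high edge, and changes from lower to upper after a low edge.

(ii) Leave a crossing along an edge. The shaded region is on the left exactly when the crossing is positive and the end upper, or the crossing negative and the end lower. This happens at exactly one of the two ends of the edge.
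\end{proof}

\begin{definition}
A \emph{ring} on an edge is a small circle which meets that edge twice, passing under it both times, and meets nothing else.
\end{definition}
The two edges of a ring are low. Inside the ring are two bigons separated by a high edge.

\subsection{The diagram of a pair of trees.}
By a \emph{pair} we mean a pair $h=(T_+,T_-)$ of rooted planar binary trees with the same number $|h|$ of leaves. Elements of $F$ correspond to \emph{reduced} pairs, those with no cancelling carets \cite{CFP}. We use the description of Jones' link given in \cite{J2}. Draw $T_+$ above the horizontal axis and $T_-$ below it, with their leaves identified. Give each of the $|h|-1$ branch points of each tree a third, middle, edge going straight to the axis, where it meets a middle edge of the other tree. Join the two roots by a \emph{closing edge}. Finally make each branch point a crossing, in which the strand joining the left and right children is the overpass.

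We call this diagram $D(h)$ and its link $L(h)$. The index $\ind(L)$ is the least $|h|$ over reduced pairs with $L(h)=L$. Thus we do not discard distant unknots. Exchanging the two trees gives the mirror image, so a link and its mirror image have the same index.

Let $h^+$ be the pair obtained by giving each tree a new root, whose left child is a leaf and whose right child is the old root. Then $D(h^+)$ is $D(h)$ with a ring placed on its closing edge, and the closing edge of $D(h^+)$ is part of that ring.

\begin{proposition}\label{sums}
{\rm(i)} $L(h^+)$ is the distant union of $L(h)$ and an unknot. If $h$ is reduced and $|h|>1$ then $h^+$ is reduced.

{\rm(ii)} For pairs $g$ and $h$, some connected sum of $L(g)$ and $L(h)$ comes from a pair with $|g|+|h|-1$ leaves, and their distant union comes from a pair with $|g|+|h|$ leaves.

{\rm(iii)} If $L(h)$ has no distant unknot then $h$ is reduced.
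\end{proposition}
\begin{proof}
Part (i) is clear. Grafting the trees of $h$ onto a leaf of $g$ inserts $D(h)$, cut open at its closing edge, into an edge of $D(g)$. This gives a connected sum. If we graft $h^+$ instead, the sum is taken along the ring and we get the distant union. A cancelling caret is a graft of $h^+$ with $|h|=1$, which proves (iii).
\end{proof}

\begin{definition}
A \emph{rooted diagram} is a connected diagram with a distinguished ring, the \emph{root}, such that each crossing $z$ off the root has exactly one of its lower ends on a low edge. The other lower end of $z$ is then on a mixed edge, and the crossing at the upper end of that edge is the \emph{parent} $p(z)$.
\end{definition}

Along any component of a rooted diagram other than the root, a maximal run of consecutive underpasses has length exactly two. The diagram $D(h^+)$ is rooted and has $2|h|$ crossings. In it $p(z)$ is the parent of $z$ in its tree, so $p$ has no cycles.

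\section{Recognizing the diagram of a pair of trees.}
\subsection{Counting low edges.}

\begin{lemma}\label{recognize}
Let $E$ be a rooted diagram with $M$ crossings in which every region has exactly one low edge on its boundary. Then $E$ with its root deleted is $D(h)$ for a pair $h$ with $|h|=M/2$.
\end{lemma}
\begin{proof}
We first show that $p$ has no cycles, by the Euler characteristic count familiar from Temperley's bijection between trees and matchings (see \cite{KPW}). The mixed edges of a cycle would form a simple closed curve $\gamma$ disjoint from the root. At each of its crossings $\gamma$ uses one upper and one lower end. So the two unused ends lie on the same side of $\gamma$, and exactly one of them belongs to a low edge.

Let $\Delta$ be the disc bounded by $\gamma$ which does not contain the root. Suppose it has $a$ crossings in its interior, and that at $b$ crossings of $\gamma$ the unused ends point into $\Delta$. Then there are $2a+b$ edges inside $\Delta$, and by Euler's formula there are $a+b+1$ regions. But there are $(a+b)/2$ low edges inside $\Delta$, each bordering two of these regions, and there are none on $\gamma$. By hypothesis the number of regions is therefore $a+b$, a contradiction.

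Every mixed edge joins some $z$ to $p(z)$. It follows that the crossings and mixed edges form two trees $t_+$ and $t_-$, each containing one of the two crossings of the root. Those two crossings are joined by a low edge. By proposition \ref{basic}(ii), one tree consists of the positive crossings and the other of the negative ones, and every high or low edge runs from one tree to the other. Hence there is a circle which separates the trees and meets each high or low edge once.

Take one edge of the root as closing edge, cut the circle there, and straighten it to the horizontal axis. We see two planar ternary trees, one on each side of the axis, with their leaves identified in order. At each branch point the edge leading towards the closing edge starts with a lower end. The opposite, middle, edge is low, so it goes straight to the axis. Erasing the middle edges leaves a pair $g$ with $E=D(g)$ and $|g|=M/2+1$.

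The high edge inside the root is a leaf which is a child of the roots of both trees of $g$. So it is the first leaf of both or the last leaf of both. Removing it together with the two roots gives $h$.
\end{proof}

\subsection{Absorbing rings.}
We now allow ourselves extra rings, which will serve to move low edges from one region to another. Consider a connected diagram with several disjoint rings. One is the root and the others are called \emph{free}. One edge of each free ring is declared \emph{negative}.

\begin{definition}
The \emph{weight} of a region is the number of low edges on its boundary, negative edges being counted as $-1$. The diagram is \emph{balanced} if

(a) each crossing which is on no ring has exactly one of its lower ends on a low edge, and

(b) each region which is not inside a ring has weight one.
\end{definition}

\begin{proposition}\label{absorb}
Suppose a balanced diagram has $M$ crossings, and let $L$ be the link obtained by deleting all its rings. Then $L=L(h)$ for a pair $h$ with $|h|=M/2$.
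\end{proposition}
\begin{proof}
We use induction on the number of free rings. If there are none, lemma \ref{recognize} applies. Otherwise some region $R$, not inside a ring, has a negative edge. As $R$ has weight one, it has other low edges as well. So going round its boundary we find a negative edge $x$ such that the next low edge $y$ is not negative. Let $f$ be the first high edge after $y$. By proposition \ref{basic}(i), $y$ is the only low edge between $x$ and $f$. Join $x$ to $f$ by a band in $R$:
\begin{center}
\begin{tikzpicture}[thick]
\draw (0,0.7) circle (0.4);
\draw[over] (-1,0.7)--(1,0.7);
\node at (0,0.08) {$x$};
\draw (-1,-0.4)--(1,-0.4);
\node at (1.25,-0.4) {$f$};
\node at (2.2,0.3) {$\longrightarrow$};
\begin{scope}[xshift=4.3cm]
\draw (-1,-0.4)--(-0.4,-0.4)--(-0.4,0.7) arc (180:0:0.4) --(0.4,-0.4)--(1,-0.4);
\draw[over] (-1,0.7)--(1,0.7);
\end{scope}
\end{tikzpicture}
\end{center}
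The ring containing $x$ has disappeared and the number of crossings is the same. The result could also be obtained by deleting that ring and pushing $f$ along the band with a type II move, so $L$ is unchanged.

The edges $x$ and $f$ have been replaced by two mixed edges, so (a) holds for the two crossings of the former ring and still holds for the others. We check (b). The band cuts $R$ into two discs. One has $y$ as its only low edge, and the other has lost both $x$ and $y$, so both have weight one. The bigon of the ring next to $x$ is merged with the region on the far side of $f$. That region is not inside a ring, and its low edges do not change. The other bigon has one low edge, which is not negative. All regions are still discs, so the new diagram is connected and balanced, with one free ring fewer.
\end{proof}

\section{Bounds on the index.}
\subsection{Two leaves per crossing suffice for a non-split link.}

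\begin{theorem}\label{upper}
Every non-split link $L$ satisfies $\ind(L)\leq 2c(L)+1$.
\end{theorem}

The unknot has index one, so let $L$ be non-trivial and let $D$ be a diagram of it with $n=c(L)$ crossings. Then $D$ is connected. Every component passes over at some crossing, since otherwise it would be a distant unknot. We shall add curls and rings to $D$ to get a balanced diagram with at most $4n+2$ crossings.

Put the root on $D$ next to an upper end of some edge, and call the two regions beside that edge \emph{starred}. The root contributes $1$ to the weight of each of them. Now choose a corner at every crossing in such a way that each unstarred region contains exactly one chosen corner and the starred regions contain none. This is a Kauffman state \cite{K}, and it exists for the following reason. Take a spanning tree of the graph whose vertices are the shaded regions and whose edges are the crossings. The remaining crossings form a spanning tree on the unshaded regions. Direct both trees away from the starred regions, and at each crossing choose the corner to which it points.

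\begin{definition}
A \emph{tunnel} of $D$ is a maximal run $z_1,\dots,z_k$ of consecutive underpasses along a component. Its edges are $e_0,\dots,e_k$, with $z_i$ between $e_{i-1}$ and $e_i$.
\end{definition}

Each crossing lies in exactly one tunnel. The edges $e_0$ and $e_k$ are mixed, and the low edges of $D$ are the edges $e_1,\dots,e_{k-1}$ of the various tunnels. Write $A_j$ and $B_j$ for the regions beside $e_j$, with all the $A_j$ on the same side of the tunnel. Let $R_i$ be the region containing the chosen corner at $z_i$. This corner is beside $e_{i-1}$ or $e_i$, and we give $z_i$ the letter $\la$ or $\ra$ accordingly. So a tunnel spells a word of length $k$.

We use three operations. The \emph{cost} of each is half the number of crossings, old and new, that it accounts for.

\smallskip
\emph{Keeping an edge.} We leave the low edge $e_i$ untouched. This accounts for $z_i$ and $z_{i+1}$, so it costs $1$. It contributes $1$ to the weights of both $A_i$ and $B_i$.

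\smallskip
\emph{A ring from $R$ to $R'$.} We put a free ring on an edge between $R$ and $R'$, with its negative edge facing $R$. This costs $1$ and moves one unit of weight from $R$ to $R'$. A ring from $A_{i-1}$ to $A_i$, or the reverse, is placed next to the upper end at $z_i$ which separates them, and likewise for $B_{i-1}$ and $B_i$.

\smallskip
\emph{A curl for $z_i$ on $e_j$}, where $j=i-1$ or $i$. We make a type I move on $e_j$ next to $z_i$, so that the strand leaving $z_i$ goes first under and then over the new crossing. The loop may be put in $A_j$ or in $B_j$, as we please. Then we add a ring from that region to the inside of the loop:
\begin{center}
\begin{tikzpicture}[thick]
\draw (1.6,1.45) circle (0.25);
\node at (1.6,1.9) {$-$};
\draw (-0.7,0)--(0.7,0) .. controls (1.4,0) and (2.1,0.6) .. (2.1,1);
\draw[over] (2.1,1) .. controls (2.1,1.6) and (1.1,1.6) .. (1.1,1) .. controls (1.1,0.6) and (1.8,0) .. (2.5,0)--(3.2,0);
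\draw[over] (0,-0.7)--(0,1);
\node at (-0.3,0.3) {$z_i$};
\node at (1.6,-0.45) {$+1$};
\end{tikzpicture}
\end{center}
This accounts for $z_i$ and three new crossings, so it costs $2$. The short edge from $z_i$ to the new crossing is low and contributes $1$ to both $A_j$ and $B_j$, and the ring passes one of these units to the inside of the loop. So the inside of the loop has weight one, and the net effect on the old regions is to contribute $1$ to whichever of $A_j,B_j$ we choose.

\smallskip
Call a low edge of $D$ \emph{broken} if a curl or a ring has been put on it. Outside the rings, no piece of a broken edge is low except for the short edges of curls.

\begin{lemma}\label{tunnel}
A tunnel of length $k$ can be treated at a total cost of at most $2k$ so that

{\rm(i)} each $z_i$ is accounted for exactly once, by a curl or a kept edge,

{\rm(ii)} each of $e_1,\dots,e_{k-1}$ is either kept or broken,

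{\rm(iii)} the net contribution to the regions of $D$ is $1$ to each of $R_1,\dots,R_k$ and nothing else.
\end{lemma}
\begin{proof}
We begin with a standard treatment. Wherever $z_iz_{i+1}$ spells $\ra\la$ we keep $e_i$. This is correct because $R_i\neq R_{i+1}$, so that these are the two regions beside $e_i$. Every other $z_i$ gets a curl, contributing to $R_i$, on the edge to which its letter points. An edge $e_i$ is now kept or broken unless $z_iz_{i+1}$ spells $\la\ra$. On each such edge we put two rings in opposite directions.

Conditions (i)--(iii) hold. If $\la\ra$ occurs $v$ times in the word and $\ra\la$ occurs $w$ times, the cost is $2k+2v-3w$. This is at most $2k$ if $v\leq w$. Otherwise the word begins with $\la$ and ends with $\ra$, we have $v=w+1$, and the cost is at most $2k+2$. We must then save $2$. Suppose first that $k\geq3$. We save $1$ at the beginning of the word as follows.

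Case (1): The word begins $\la\la$. Say the chosen corner at $z_2$ is on the side $A_1$. Remove the curls for $z_1$ and $z_2$, which lie on $e_0$ and $e_1$ and cost $4$. Keep $e_1$ instead and add a ring from $B_1$ to $B_0$. If $R_1=A_0$, add also a ring on $e_0$ from $B_0$ to $A_0$. This costs at most $3$.

Case (2): The word begins $\la\ra$. Say $R_1=A_0$. Remove the curl for $z_1$ and the two rings on $e_1$, which cost $4$. Give $z_1$ a curl on $e_1$ contributing to $A_1$, and add a ring from $A_1$ to $A_0$. This costs $3$, and $e_1$ is still broken.

Both changes preserve (i)--(iii). The symmetric change saves $1$ at the end of the word. The two do not interfere: $e_1\neq e_{k-1}$, the first change involves $z_2$ only if its letter is $\la$, and the second involves $z_{k-1}$ only if its letter is $\ra$.

There remains the word $\la\ra$ of length two. Say $R_1=A_0$. Keep $e_1$, and add rings from $A_1$ to $A_0$ and from $B_1$ to $B_2$. If $R_2=A_2$, add also a ring on $e_2$ from $B_2$ to $A_2$. The cost is at most $4$.
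\end{proof}

\begin{proof}[Proof of theorem \ref{upper}]
Apply lemma \ref{tunnel} to every tunnel. The treatment of a tunnel takes place on its own low edges and close to its own crossings, so different tunnels do not interfere. In particular a ring next to an upper end is never on a kept edge or on the short edge of a curl.

By (i) and (ii), the low edges off the rings are the kept edges and the short edges of curls, and each crossing off the rings has exactly one end on such an edge. By (iii) and the choice of corners, each unstarred region has weight one. So do the starred regions, because of the root, and so do the insides of the loops. The diagram is therefore balanced. Counting the root it has at most $4n+2$ crossings, and deleting its rings leaves $D$ with some curls. By proposition \ref{absorb}, $L=L(h)$ with $|h|\leq 2n+1$, and $h$ is reduced by proposition \ref{sums}(iii).
\end{proof}

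\begin{example}
In an alternating diagram all tunnels have length one, and the procedure just gives each crossing a curl. For the Hopf link we get $5$ leaves, which is its index \cite{AC}. For the Borromean rings we get $13$. The bound found in \cite{J1} was $20$, and the true value, due to Sweeney, is $9$ (see \cite{A2}).
\end{example}

\subsection{Odd components need extra leaves.}
Recall that a component $K$ of $L$ is odd if $\lk(K,L\setminus K)$ is odd. This does not depend on orientations.

\begin{theorem}\label{lower}
If $h$ is any pair, reduced or not, and $L=L(h)$, then
$$|h|\geq \mu(L)+\tfrac32\,o(L).$$
\end{theorem}

We work in the rooted diagram $E=D(h^+)$. Underpasses come in runs of two, so each component $K$ of $L$ has an even number of them. The number which pass under other components is congruent to $\lk(K,L\setminus K)$ modulo $2$. Hence an odd component has an odd number of self-crossings, as was observed in \cite{RS}.

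\begin{definition}
If a component of $E$ has exactly one self-crossing, we cut it there into two simple closed curves, called \emph{loops}, with that crossing as their \emph{base}. Every other component, including the root, is a \emph{long curve}. A \emph{curve} is a loop or a long curve.
\end{definition}

Two loops with the same base touch there but do not cross. Any two distinct curves cross an even number of times. Let $G$ be the multigraph whose vertices are the curves, with $j$ edges between two curves which cross $2j$ times. To avoid confusion with the edges of $E$, the edges of $G$ will be called \emph{bonds}.

\begin{lemma}\label{notree}
A connected component of $G$ which does not contain the root is not a tree.
\end{lemma}
\begin{proof}
Suppose $\mathcal T$ is such a component and is a tree. In particular it has no multiple bonds, so each of its bonds stands for exactly two crossings. Call a bond a \emph{clasp} if each of its two curves passes under the other once.

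We first show that each loop $\lambda$ in $\mathcal T$ can choose a bond at $\lambda$ with the following property:
\begin{quote}
$(*)$ If $z$ is a crossing of the bond at which $\lambda$ is underneath, then $p(z)$ is a crossing of the same bond.
\end{quote}
If some neighbour passes under $\lambda$ at both crossings, choose that bond, for which $(*)$ is vacuous. Suppose there is no such neighbour. Regard $\lambda$ as an arc running from the underpass at its base $b$ to the overpass at $b$. It has at least one neighbour, for otherwise $p(b)=b$. If none of its bonds were a clasp, $\lambda$ would begin with a run of at least three underpasses. So it has a clasp.

The crossings of two different neighbours do not interleave along $\lambda$. If they did, the two neighbours would meet both inside and outside $\lambda$. At most one meeting point can be a common base, so they would cross, and $\mathcal T$ would contain a triangle.

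Now choose a clasp whose crossings cut off a minimal subarc of $\lambda\setminus\{b\}$. Let $x$ be the crossing where $\lambda$ is underneath and $y$ the other. Between $x$ and $y$ there are only complete bonds which are not clasps. So $\lambda$ passes under at all the crossings between $x$ and $y$, and there is an even number of them. Together with $x$ they belong to a run of length two, so there are none. Thus $x$ and $y$ are joined by a mixed edge and $p(x)=y$. This is $(*)$.

No bond is chosen by both its ends, since such a bond would be a clasp with $p(x)=y$ and $p(y)=x$. So if $\mathcal T$ has $t$ long curves, exactly $t-1$ of its bonds are not chosen, and $t\geq1$. The long curves span a subforest of $\mathcal T$ with, say, $q$ components. Its $t-q$ bonds are not chosen. That leaves $q-1$ other unchosen bonds, each touching at most one of the $q$ components. Hence there is a component $Q$ of the subforest such that every bond leaving $Q$ is chosen by the loop at its other end.

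Let $X$ be the set of crossings lying on curves of $Q$. It is non-empty since $E$ is connected, and it contains no crossing of the root. Take $z\in X$. If the underpass at $z$ belongs to a curve of $Q$, then $p(z)$ lies on the same component of $E$, so $p(z)\in X$. If not, $z$ is a crossing of a bond leaving $Q$, and $p(z)\in X$ by $(*)$. So $p$ maps $X$ into itself and has a cycle, which is impossible in $D(h^+)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
By lemma \ref{notree}, $G$ has at least as many bonds as there are curves other than the root. For a component $K$ of $L$, let $\sigma(K)$ be its number of self-crossings and let $\nu(K)\in\{1,2\}$ be the number of curves it gives. Counting the crossings of $E$,
$$2|h|\geq\sum_K\big(\sigma(K)+2\nu(K)\big).$$
Every term is at least $2$. If $K$ is odd then either $\sigma(K)=1$ and $\nu(K)=2$, or $\sigma(K)\geq3$, so its term is at least $5$. Hence $2|h|\geq 2\mu(L)+3o(L)$.
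\end{proof}

\begin{corollary}\label{keys}
Let $L_k$ consist of an unknot together with $k\geq1$ parallel meridians. This is a non-split alternating link with $c(L_k)=2k$, and
$$\ind(L_k)\geq \tfrac54\,c(L_k)+1.$$
\end{corollary}
\begin{proof}
The link is a connected sum of $k$ Hopf links, and the linking numbers show that its diagram with $2k$ crossings is minimal. It has $k+1$ components and all the meridians are odd.
\end{proof}

\subsection{The optimal bound for all links.}

\begin{theorem}\label{optimal}
Let $L$ be a link, not an unlink, which has a diagram with $n$ crossings and contains exactly $u$ distant unknots. Then
$$\ind(L)\leq 5\lfloor n/2\rfloor+u .$$
For every $n\geq 2$ and $u\geq0$, equality holds for the distant union of $\lfloor n/2\rfloor$ Hopf links and $u$ unknots.
\end{theorem}

Theorem \ref{upper} is not quite enough for links with three or five crossings, so we treat these by hand. We use the following result from \cite[section 4.1]{J1}. Let $\Gamma$ be a plane graph with vertices $0,1,\dots,m$ on the horizontal axis. Suppose its edges are as follows: each $v\geq1$ is joined to a vertex on its left by one positive edge in the upper half plane, and to a vertex on its left by one negative edge in the lower half plane. Then $\Gamma$ is the signed graph of shaded regions of $D(h)$ for a pair with $|h|=m+1$.

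\begin{lemma}\label{small}
Every non-trivial non-split link $L$ satisfies $\ind(L)\leq5\lfloor c(L)/2\rfloor$.
\end{lemma}
\begin{proof}
We have $c=c(L)\geq2$, and $2c+1\leq5\lfloor c/2\rfloor$ unless $c$ is $3$ or $5$. Up to mirror image, the links left over are the trefoil, the connected sum of the trefoil and the Hopf link, the knots $5_1$ and $5_2$, and the Whitehead link (see the tables in \cite{R}). The trefoil has index $5$ \cite{AC}. The connected sum has index at most $9$ by proposition \ref{sums}. The last three are the two-bridge links with fractions $5/4$, $7/2$ and $8/5$.

Given signs $\epsilon_2,\dots,\epsilon_m$, form $\Gamma$ by joining $1$ to $0$ with an edge of each sign, and joining each $v\geq2$ to $v-1$ with sign $\epsilon_v$ and to $0$ with sign $-\epsilon_v$. The part of $\Gamma$ on $0,\dots,v$, with terminals $0$ and $v$, is built by adding single edges in series and in parallel. So it represents a rational tangle \cite{C}, whose fraction $y_v$ satisfies
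$$y_1=0,\qquad y_v=(y_{v-1}^{-1}+\epsilon_v)^{-1}-\epsilon_v .$$
Thus $y_v=-\epsilon_vq_{v-1}/q_v$ for $v\geq2$, where $q_1=q_2=1$ and $q_v=q_{v-1}-\epsilon_v\epsilon_{v-1}q_{v-2}$. The link of $\Gamma$ is the numerator closure of the last tangle. Since $q_m\equiv\pm q_{m-2}$ modulo $q_{m-1}$, it is, up to mirror image, the two-bridge link with fraction $q_{m-1}/q_{m-2}$.

The signs in the recursion can be prescribed freely, so we may take $q_1,\dots,q_{m-1}$ to be any of
$$1,1,2,3,1,4,5,\qquad 1,1,2,3,5,2,7,\qquad 1,1,2,3,5,8 .$$
These give the three links with $9$, $9$ and $8$ leaves.
\end{proof}

\begin{proof}[Proof of theorem \ref{optimal}]
Write $L$ as the distant union of $u$ unknots and non-trivial non-split links $L_1,\dots,L_s$, with $s\geq1$. The given diagram contains diagrams of the $L_i$ with no crossing in common, so $\sum c(L_i)\leq n$. By lemma \ref{small} and proposition \ref{sums}(ii), the distant union of the $L_i$ comes from a pair $h$ with
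$$|h|\leq\sum_i5\lfloor c(L_i)/2\rfloor\leq5\lfloor n/2\rfloor .$$
This pair is reduced by proposition \ref{sums}(iii). Applying $h\mapsto h^+$ a total of $u$ times gives a reduced pair for $L$ with $u$ more leaves.

The distant union of $k=\lfloor n/2\rfloor$ Hopf links and $u$ unknots has a diagram with $n$ crossings (add a curl if $n$ is odd). It has $2k+u$ components, of which $2k$ are odd. By theorem \ref{lower} its index is at least $5k+u$.
\end{proof}

\subsection{Remarks.}
\mbox{}

1) In \cite{J1} links are identified when they differ by distant unknots. By theorem \ref{lower}, adding unknots never lowers the index of a distant union of Hopf links. So with that convention the largest index of a link with $n\geq2$ crossings is exactly $5\lfloor n/2\rfloor$. Allowing unreduced pairs also leaves theorem \ref{optimal} unchanged.

2) Aiello's inequality \cite{A2} gives $\ind(L)\geq c(L)+1$ for non-split alternating links, so for these
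$$c(L)+1\leq\ind(L)\leq2c(L)+1 .$$
The upper limit of $\ind(L)/c(L)$ as $c(L)\to\infty$ is $5/2$ over all links without distant unknots. Over non-split links it lies between $5/4$ and $2$, by corollary \ref{keys} and theorem \ref{upper}. Over knots it lies between $1$ and $2$. We do not know the last two values. Theorem \ref{lower} gives no information about knots.

3) Every oriented link comes from the oriented subgroup $\overrightarrow F$ (\cite{J1}, \cite{A1}). Our curls and bands need not preserve orientability of the shaded surface, so the arguments above give no upper bound for the oriented index. It would be interesting to find the optimal bound there too.

\end{document}
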